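\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\newcommand{\Ot}{\tilde O}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\sco}{\operatorname{sc}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\problem}[2]{\par\medskip\noindent\fbox{\parbox{.97\linewidth}{%
  \textsc{#1}\\
  \textbf{Input:} $P\in\Sigma^m$, $T\in\Sigma^n$, and an integer $k\ge1$.\\
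  \textbf{Output:} #2}}\par\medskip}

\title{Quantum Approximate Pattern Matching\\
by Composing a Few Random Alignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate Pattern Matching asks for the fragments of a length-$n$ text that are
within distance $k$ of a length-$m$ pattern. Kociumaka, Nogler, and Wellnitz
[SODA'25] showed that a quantum algorithm can detect such a fragment in time
$\Ot(\sqrt{nk}+\sqrt{n/m}\cdot k^2)$ for the Hamming distance and
$\hat O(\sqrt{nk}+\sqrt{n/m}\cdot k^{3.5})$ for the edit distance, with a
near-optimal number of queries.\footnote{With $N=n+m$, the notation $\Ot$ hides
factors $(\log N)^{O(1)}$, and $\hat O$ hides factors $N^{o(1)}$. In all bounds,
$n/m$ stands for $\lceil n/m\rceil$.} Reporting all occurrences costs another
factor of $\sqrt{n/m}$.

We give one short proof of both results. It needs no communication protocol, no
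approximation algorithm for edit distance, and no solver for substring equations.
We verify polylogarithmically many random candidate positions. Many other
candidates are then alternating sums of verified ones, and we settle them without
any query by composing the verified alignments. The proof also improves $\hat O$
to $\Ot$ for edits.
\end{abstract}

\section{Introduction}

Searching a text $T$ for a pattern $P$ is a basic operation on strings, and most
applications have to tolerate a few errors. The Hamming distance $\delta_H$ counts
substitutions. The edit distance $\delta_E$ also allows insertions and deletions.
Each gives rise to a search problem.

\problem{Pattern Matching with Mismatches}
{$\Occ^H_k(P,T)=\{i\in[0\dd n-m]:\delta_H(P,T[i\dd i+m))\le k\}$.}
\problem{Pattern Matching with Edits}
{$\Occ^E_k(P,T)=\{i\in[0\dd n]:\delta_E(P,T[i\dd j))\le k
\text{ for some }j\in[i\dd n]\}$.}

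Classically, both problems can be solved in $O(nk)$ time~\cite{GG86,LV89}. For
small $k$, Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW20,CKW22} gave
algorithms that spend $\Ot(n/m\cdot k^2)$ and $\Ot(n/m\cdot k^{3.5})$ time beyond
preprocessing and that also run on compressed strings. Kociumaka~\cite{Koc26}
recently lowered the second exponent to~$3$.

\paragraph{Results in the Quantum Setting.}
Exact matching takes $\Ot(\sqrt n)$ quantum time~\cite{HV03}. Jin and
Nogler~\cite{JN23} obtained a speed-up for mismatches. Kociumaka, Nogler, and
Wellnitz determined the query complexity for edits up to subpolynomial
factors~\cite{KNW24}, and then achieved sublinear time for both
problems~\cite{KNW25}. We reprove the two theorems of the latter paper. Sets of
positions are output as unions of arithmetic progressions.

\begin{mtheorem}[\cite{KNW25}]\label{thm:ham}
There are bounded-error quantum algorithms that
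\begin{enumerate}
\item compute $\Occ^H_k(P,T)$ with $\Ot(n/m\cdot\sqrt{km})$ queries in
$\Ot(n/m\cdot(\sqrt{km}+k^2))$ time;
\item test whether it is empty with $\Ot(\sqrt{n/m}\cdot\sqrt{km})$ queries in
$\Ot(\sqrt{n/m}\cdot(\sqrt{km}+k^2))$ time.
\end{enumerate}
\end{mtheorem}

\begin{mtheorem}[\cite{KNW25}, with $\hat O$ in place of $\Ot$]\label{thm:edit}
There are bounded-error quantum algorithms that
\begin{enumerate}
\item compute $\Occ^E_k(P,T)$ with $\Ot(n/m\cdot\sqrt{km})$ queries in
$\Ot(n/m\cdot(\sqrt{km}+k^{3.5}))$ time;
\item test whether it is empty with $\Ot(\sqrt{n/m}\cdot\sqrt{km})$ queries in
$\Ot(\sqrt{n/m}\cdot(\sqrt{km}+k^{3.5}))$ time.
\end{enumerate}
\end{mtheorem}

The original proof for edits imports from~\cite{KNW24} a candidate generator and
a communication protocol based on inference graphs and black covers, which extends
the protocol of~\cite{CKP19} for mismatches. It adds a new variant of
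bounded-error quantum search, a quantum version of the recursive gap edit distance
algorithm of~\cite{GKKS22}, and a solver for systems of substring equations. Later
work has tightened the protocol~\cite{KNW26} and accelerated the final classical
step~\cite{Koc26}, but we know of no other proof of the theorems.

\paragraph{Technical Contributions and Sources of Ideas.}
Our proof uses none of these components, and it invokes no result
of~\cite{KNW24,KNW25}. In particular, we neither need nor reprove the solver,
which is the third main theorem of~\cite{KNW25}. Our black boxes are listed in
Section~\ref{sec:prelim}: quantum algorithms for exact matching, for the distance
of \emph{one} pair of strings, and for LZ77 parsing, together with classical
results on strings. The original proof rests on these tools as well.

The new step is Lemma~\ref{lem:extend}. It checks many candidates with as few
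queries as one, up to polylogarithmic factors, and it needs no promise that they
are close to being occurrences. This is why approximation becomes unnecessary,
and with it the factor $N^{o(1)}$.

Several ideas are borrowed.
\begin{itemize}
\item Masking unread letters and finishing classically is the strategy
of~\cite{KNW24,KNW25}, and Lemma~\ref{lem:learn} adapts their way of choosing
what to read. That disjoint cheap alignments force compressibility
(Lemma~\ref{lem:disjoint}) is due to~\cite{GJKT24,CKW23}. Encodings of alignments
that can be composed appear in~\cite{KPS21}.
\item Learning a small sample and inferring many other answers from subset-sum
collisions follows the inference-dimension method~\cite{KLMZ17,KLM19}. Finding
collisions in stages is from~\cite{BKW03,Wag02}.
\item Verifying a seed at doubling lengths goes back to Myers~\cite{Mye94}.
Growing a fragment until it ceases to be periodic is from~\cite{CKW20}, and
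starting from a random piece of the pattern is from~\cite{JN23}.
\end{itemize}

\subsection{Open Questions}
For edits and $n=O(m)$, our algorithm takes $\Ot(\sqrt{km}+k^3)$ time apart from
its calls to~\cite{CKW22}. Substituting~\cite{Koc26} therefore replaces $k^{3.5}$
by $k^3$ in Main Theorem~\ref{thm:edit}, as it does for the original algorithm. A
classical exponent below $3$ would carry over to~\cite{KNW25} but not
automatically to our algorithm, which handles $O(k)$ candidates one at a time. Can
they be handled together? And how many logarithmic factors does the query
complexity really need?

\section{Technical Overview}

Let $n=O(m)$. Testing a single position takes $\Ot(\sqrt{km})$ queries, and this
is our entire allowance.

\paragraph{Step 1: Few Candidates.}
Fix an occurrence. Around a random position of $P$, every fragment of length
$\ell$ is likely to carry only $O(k\ell/m)$ of its errors. We grow such a fragment
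for as long as it is approximately periodic. While it is, its occurrences can be
computed directly. If it grows to all of $P$, we are done. Otherwise, at the point
where periodicity breaks, its occurrences leave only $O(k)$ candidate shifts for
$P$.

\paragraph{Step 2: Checking All Candidates at Once.}
If $P$ occurs exactly at shifts $c_1,c_2,c_3$, and $c=c_1-c_2+c_3$, then
\[
P[i]=T[i+c_1]=P[i+c_1-c_2]=T[i+c]
\]
for all $i$ away from the ends of $P$. With errors, the same walk composes three
alignments into a cheap alignment at shift $c$. By the pigeonhole principle, any
$D=\Theta(\log^3m)$ nearby shifts contain a cycle of such steps. The shifts need
not be occurrences: each matches up to some point and then fails. The first member
of the cycle to fail can be followed up to its failure by using the others. By
symmetry, a sample of $D-1$ shifts settles a $1/D$ fraction of all candidates in
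expectation.

The composed alignment need not be optimal. However, an optimal alignment can
deviate from it only on fragments whose compressed size is small compared to the
number of edits in them. All such fragments can be read once, at the sampled
shifts, and the other letters can be masked (Section~\ref{sec:mask}).

\paragraph{Step 3: Doubling.}
Step 2 needs room for its walks, so it extends a fragment by roughly its own
length. After $O(\log m)$ extensions we reach the whole pattern.

\section{Preliminaries}\label{sec:prelim}

We treat both problems at once. The symbols $\delta$ and $\Occ$ refer to the
distance at hand, and
\[
(\alpha,\gamma)=(1,2)\text{ for mismatches},\qquad
(\alpha,\gamma)=(2,3.5)\text{ for edits}.
\]

\subsection{Strings, Alignments, and Compression}

Letters have $O(\log N)$ bits. Reading $P$ or $T$ out of range returns a dummy
letter, but occurrences must lie inside $T[0\dd n)$. A string is \emph{primitive}
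if it is not a power of a shorter string, and $Q^\infty$ is the two-sided infinite
repetition of $Q$. If $Q$ is primitive, equal length-$|Q|$ fragments of $Q^\infty$
start at positions congruent modulo $|Q|$.

An \emph{alignment} of $X[i\dd i')$ onto $Y[j\dd j')$ is a lattice path from
$(i,j)$ to $(i',j')$ with steps $(1,1)$, $(1,0)$, and $(0,1)$. For mismatches,
only $(1,1)$ is allowed. A step from $(x,y)$ to $(x+1,y+1)$ with $X[x]=Y[y]$ is a
\emph{match}. Any other step from $(x,y)$ is an \emph{edit}, at position $x$ of
$X$ and position $y$ of $Y$. The \emph{cost} is the number of edits. An alignment
is \emph{optimal} if none with the same endpoints is cheaper. We store an
alignment as its endpoints and its edits, including their letters. To
\emph{prolong} it by $K$ is to add $K$ steps $(1,1)$ at each end. This takes
$O(K)$ queries and adds at most $2K$ edits.

A fragment is \emph{intact} under an alignment if it is covered by consecutive
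matches. One edit spoils at most $q$ fragments of length $q$, and at most one
member of a family of disjoint fragments.

The point $(x,y)$ lies on \emph{diagonal} $y-x$. An alignment is
\emph{$w$-near $c$} if it stays on the diagonals $[c-w\dd c+w]$; for mismatches,
we require that it lie on diagonal $c$ itself. For a fragment $I=P[a\dd a')$, put
\[
d_c(I)=d_c(a,a')=\delta\bigl(P[a\dd a'),\,T[c+a\dd c+a')\bigr).
\]
The following is standard and holds for any two strings in place of $P$ and $T$.
Distances are monotone along diagonals~\cite{Ukk85}, and moving an endpoint to an
adjacent diagonal costs at most one edit.

\begin{fact}\label{fact:diag}
The function $d_c$ is monotone under inclusion, and $d_c(UV)\le d_c(U)+d_c(V)$ for
adjacent fragments. If a cost-$e$ alignment of $I$ into $T$ is $w$-near $c$, then
$d_c(I)\le e+2w$. If it has a point on diagonal $c$, then it is $e$-near $c$ and
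$d_c(I)\le2e$.
\end{fact}

The \emph{substring complexity} $\sco(X)$ is the maximum over $q\ge1$ of the
number of distinct length-$q$ substrings of $X$, divided by $q$. It is monotone
under taking substrings and invariant under reversal. Counting spoiled fragments
gives $\sco(Y)\le\sco(X)+\delta_E(X,Y)$. The LZ77 parse of $X$ has
$O(\sco(X)\log N)$ phrases~\cite{RRRS13,KNP23}.

A \emph{compressed string} is a string given by a balanced straight-line program.
An LZ77 parse with $z$ phrases yields one of size $\Ot(z)$ in $\Ot(z)$ time.
Taking a fragment, a concatenation, or a power costs $\Ot(1)$ additional time and
size, and reversal takes time linear in the size~\cite{Ryt03,KK20}.

\subsection{Quantum Algorithms}

As in~\cite{KNW25}, the input is given by oracles, and time is measured in gates,
with quantum random access to memory. ``With high probability'' (w.h.p.) means
with error $N^{-c}$ for any desired constant $c$. We amplify each quantum
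subroutine to this level and then argue as if it never errs. Every procedure is
stopped if it exceeds its stated bounds. This also gives the threshold versions
below.

\begin{theorem}\label{thm:quantum}
For strings $X,Y$ of length $O(\ell)$ given by oracles and an integer
$\kappa\ge1$, a quantum algorithm can
\begin{enumerate}
\item[(a)] find the leftmost exact occurrence of $X$ in $Y$, if any, in
$\Ot(\sqrt\ell)$ time~\cite{HV03};
\item[(b)] test $\delta(X,Y)\le\kappa$ and, if so, return an optimal alignment,
with $\Ot(\sqrt{\kappa\ell})$ queries in $\Ot(\sqrt{\kappa\ell}+\kappa^\alpha)$
time (Grover search~\cite{Gro96} for mismatches; \cite[Theorem~1.1]{GJKT24} for
edits);
\item[(c)] test whether the LZ77 parse of $X$ has at most $\kappa$ phrases and, if
so, return it, in $\Ot(\sqrt{\kappa\ell})$ time~\cite[Theorem~1.2]{GJKT24}.
\end{enumerate}
\end{theorem}

\subsection{Classical Approximate Pattern Matching}

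Compressed strings support the operations of the \texttt{PILLAR} model in $\Ot(1)$
time after near-linear preprocessing~\cite[Theorem~7.13]{CKW20}. Known algorithms
therefore give the following.

\begin{theorem}\label{thm:classical}
For compressed strings $X,Y$ of size $z$ and $\kappa\ge1$, after $\Ot(z)$
preprocessing time, one can
\begin{enumerate}
\item[(a)] compute $\Occ_\kappa(X,Y)$ as disjoint arithmetic progressions in
$\Ot(\kappa^\gamma)$ time, provided that $\kappa\le|X|$ and
$|Y|=O(|X|)$~\cite{CKW20,CKW22};
\item[(b)] in $\Ot(\kappa^\alpha)$ time, test $\delta(X,Y)\le\kappa$, or intersect
$\Occ_\kappa(X,Y)$ with an interval of $O(\kappa)$ positions for edits, or of one
position for mismatches~\cite{GG86,LV88,LV89}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems 3.1 and 5.1]{CKW20}}]\label{thm:structure}
Let $|R|=\ell\ge\kappa\ge1$ and $|T|=n$. Suppose that $R$ has distance at least
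$2\kappa$ from every fragment of $Q^\infty$, for every primitive $Q$ with
$|Q|\le\ell/(128\kappa)$. Then $\Occ_\kappa(R,T)$ has
$O(\lceil n/\ell\rceil\kappa)$ elements for mismatches, and it meets
$O(\lceil n/\ell\rceil\kappa)$ of the blocks $[j\kappa\dd(j+1)\kappa)$ for edits.
\end{theorem}

\section{Masking the Letters That Need Not Be Read}\label{sec:mask}

\subsection{Reading around Marks}

\begin{definition}
Let finitely many \emph{marks} be placed at positions of a string $S$, with
repetition allowed. A set $\Lambda$ of positions is \emph{$\lambda$-closed} if it
contains $[i\dd j)$ whenever $\sco(S[i\dd j))$ is at most $\lambda$ times the
number of marks in $[i\dd j]$.
\end{definition}

\begin{lemma}\label{lem:learn}
Given $w\ge1$ marks in $[0\dd|S|]$ and $\lambda\ge1$, in
$\Ot(\sqrt{\lambda w|S|}+\lambda w)$ quantum time we can compute $\Ot(w)$
intervals whose union is $\lambda$-closed, together with their contents as
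compressed strings of total size $\Ot(\lambda w)$.
\end{lemma}

\begin{proof}
Form the binary search tree on $[0\dd|S|]$, in which a node $[p\dd p']$ with
midpoint $\mu$ has children $[p\dd\mu-1]$ and $[\mu+1\dd p']$. For each node $v$
with $w_v\ge1$ marks, use binary search and Theorem~\ref{thm:quantum}(c) to read
the longest prefix of $S[\mu\dd p')$ with at most $z_v=\Theta(\lambda w_v\log N)$
phrases. Do the same for the reverse of $S[p\dd\mu)$.

Let $S[i\dd j)$ be a non-empty fragment as in the definition, and let $v$ be the
deepest node containing $[i\dd j]$. Then $i\le\mu\le j$, and both $S[i\dd\mu)$ and
$S[\mu\dd j)$ have substring complexity at most $\lambda w_v$. Hence both are
read. The nodes of one level are disjoint, so the Cauchy--Schwarz inequality
bounds their total cost by $\Ot(\sqrt{\lambda w|S|}+\lambda w)$.
\end{proof}

\subsection{Composing Alignments}

\begin{lemma}\label{lem:disjoint}
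If two distinct alignments $\A,\B$ of $X$ onto $Y$ share only their endpoints,
then $\sco(X)\le\cost(\A)+\cost(\B)$.
\end{lemma}

\begin{proof}
The paths cannot cross without sharing a point. So we may name them such that,
whenever $\A$ matches $X[i]$ and $\B$ matches $X[i']$ to the same position of $Y$,
we have $i'<i$. All but $q\cost(\A)$ length-$q$ fragments of $X$ are intact under
$\A$. Their images are distinct, and all but $q\cost(\B)$ of the images are intact
under $\B$. Each remaining fragment has a copy further left. Thus at most
$q(\cost(\A)+\cost(\B))$ length-$q$ fragments are leftmost occurrences.
\end{proof}

Let $\A_t$ align $X_{t-1}$ onto $X_t$ for $t\in[1\dd s]$. Adding one row at a
time, we can write $X_0,\dots,X_s$ as the rows of a \emph{table} with gaps, so
that rows $t-1$ and $t$ display $\A_t$ and every column contains a letter. A
column is \emph{uniform} if all its entries are the same letter. Every other
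column contains an edit of some $\A_t$. The top row $X=X_0$ and the bottom row
$Y=X_s$ display the \emph{composed alignment} $\B$.

\begin{definition}\label{def:table}
Let $S$ be a marked string. A table is \emph{$W$-marked} if the following hold.
\begin{enumerate}
\item[(T1)] The alignments $\A_t$ have total cost at most $W$.
\item[(T2)] For each $t$, one of $X_{t-1},X_t$ is a designated fragment of $S$,
called a \emph{reference row}. Each edit of $\A_t$ has its own mark at its
position in that row.
\item[(T3)] Some reference row starts, and some reference row ends, within
distance $W$ of a position that carries at least $W$ marks.
\end{enumerate}
Given a $5s$-closed set $\Lambda$, a column is \emph{hidden} if it is uniform and
none of its entries in reference rows has its position in $\Lambda$.
\end{definition}

\begin{lemma}[Masking]\label{lem:mask}
In a $W$-marked table, the following hold.
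\begin{enumerate}
\item[(a)] The first $W$ and the last $W$ letters of $Y$ are not in hidden
columns.
\item[(b)] Let $\X$ be an optimal alignment between fragments of $X$ and $Y$.
Suppose that it omits at most $W$ letters of $X$ and extends to an alignment $\X'$
of $X$ onto $Y$ of cost at most $W$. Then all matches of $\X$ survive when each
hidden column is overwritten with an arbitrary single letter.
\end{enumerate}
\end{lemma}

\begin{proof}
For a range $J$ of columns, let $w_J\le W$ count the edits of $\A_1,\dots,\A_s$ in
$J$, and use the subscript $J$ for restrictions to $J$. Any two rows are within
edit distance $w_J$ on $J$, and $\cost(\B_J)\le w_J$. We claim that $J$ has no
hidden column in either of the following cases.
\begin{enumerate}
\item[(i)] \emph{$\sco(X_J)\le2w_J$.} Some $\A_t$ has at least $w_J/s$ edits in
$J$. On $J$, its reference row has at least $w_J/s$ marks and substring complexity
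at most $3w_J$. So it lies in $\Lambda$.
\item[(ii)] \emph{$J$ contains the first or the last column, and some row has
substring complexity at most $3W$ on $J$.} The corresponding row from (T3) has
substring complexity at most $4W$ on $J$. Extending it by at most $W$ letters
gives a fragment of $S$ with at least $W$ marks and substring complexity at most
$5W$. So it lies in $\Lambda$.
\end{enumerate}
Part (a) follows from (ii).

For (b), a match that is a step of $\B$ stays within one column and survives.
Consider any other match of $\X$. Take the last common point of $\X'$ and $\B$
before it and the first one after it. They delimit a range $J$ that contains both
matched letters, and Lemma~\ref{lem:disjoint} gives
\[
\sco(X_J)\le\cost(\X'_J)+\cost(\B_J).
\]
If $\X'_J$ is part of $\X$, then $\cost(\X'_J)\le\cost(\B_J)$ by optimality, and
(i) applies. Otherwise, $\X'_J$ passes an endpoint of $\X$, so at most $W$ letters
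of $X$ precede $X_J$ or at most $W$ follow it. We extend $J$ to that end of the
table. The top row then has substring complexity at most $2W+W$, and (ii) applies.
Either way, neither letter is overwritten.
\end{proof}

For mismatches, (b) is trivial because $\X'=\B$. We overwrite hidden columns with
new letters, called \emph{fillers}, taken from
\[
F=\#_0\#_1\cdots\#_{W-1}\;
(\#_W\cdots\#_{2W-1})(\#_W\cdots\#_{2W-1})\cdots.
\]
Its prefixes compress to size $\Ot(W)$. Equal letters at distinct positions of $F$
are at least $W$ apart, and none of them is among the first $W$ letters. Hence:

\begin{fact}\label{fact:filler}
Equal letters of $(F[0\dd r))^\infty$ at distance less than $W$ have positions
congruent modulo~$r$.
\end{fact}

\section{Quantum Algorithm for Mismatches and Edits}

Until the last proof of this section, assume that $n\le3m$ and $k\le m/512$, and
put $b=\lfloor m/(4k)\rfloor\ge128$. A computation is \emph{within budget} if it
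uses $\Ot(\sqrt{km})$ queries and $\Ot(\sqrt{km}+k^\gamma)$ time. For $\ell\le m$
and $\kappa=O(\ell/b)$, we have
\begin{equation}\label{eq:budget}
\frac m\ell\sqrt{\kappa\ell}=O(\sqrt{km}),\qquad
\frac m\ell\,\kappa=O(k),\qquad
\frac m\ell\,\kappa^\gamma=O(k^\gamma).
\end{equation}

\subsection{Step 1: From a Position of the Pattern to Few Candidates}

We first handle approximately periodic fragments.

\begin{lemma}\label{lem:periodic}
Let $R$ be a length-$\ell$ fragment of $P$, and let $1\le k'\le\kappa\le\ell/b$.
Suppose we are given a primitive fragment $Q$ of $P$ of length
$q\le\ell/(64\kappa)$ and a shift $Z$ of $Q^\infty$ with
$\delta(R,Z[0\dd\ell))\le4\kappa$. Then, within budget and w.h.p., we can compute
$\Occ_{k'}(R,T)$ as a union of $\Ot(m/\ell)$ sets, each given by disjoint
arithmetic progressions.
\end{lemma}

\begin{proof}
We start with texts that are close to $Z$ as well.

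\begin{claim}\label{clm:periodic}
Given a fragment $T'$ of $T$ with $|T'|\le4\ell$ and an equally long fragment of
$Z$ at distance at most $20\kappa$ from it, we can compute $\Occ_{k'}(R,T')$ with
$\Ot(\sqrt{\kappa\ell})$ queries in $\Ot(\sqrt{\kappa\ell}+\kappa^\gamma)$ time.
\end{claim}

\begin{claimproof}
Put $K=25\kappa$ and $W=7K$. Compute optimal alignments $\A_R$ of $R$ onto
$Z[0\dd\ell)$ and $\A_T$ of the given fragment of $Z$ onto $T'$. Prolong them by
$K$ and $2K$, respectively, so that their total cost is at most $W$. Mark the
position in $Z$ of each edit, and put $W$ marks at each of $0$ and $\ell$.

\emph{Reading.} Reduce each mark modulo $q$ and add a second copy of it $q$
positions later. Apply Lemma~\ref{lem:learn} to $Z[0\dd2q)$ with $\lambda=10$, and
let $\Lambda$ consist of all integers congruent to a position that is read. Then
$\Lambda$ is $10$-closed in $Z$, even if the original marks are moved by multiples
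of $q$. Indeed, given $[i\dd j]$, translate $[i\dd\min(j,i+q)]$ by a multiple of
$q$ into $[0\dd2q)$. The translate represents all residues of $[i\dd j)$, and it
has at least as many marks as $[i\dd j]$.

\emph{Masking.} Obtain $Z^\#$ from $Z$ by writing $F[i]$ at the $i$-th position of
$[0\dd q)\setminus\Lambda$, counting from $0$, and at all congruent positions. The
string $Z^\#[0\dd q)$ is primitive, since it equals $Z[0\dd q)$ or contains $\#_0$
exactly once. Obtain $R^\#$ and $T^\#$ from $R$ and $T'$ by replacing each letter
that $\A_R$ or $\A_T$ matches to some $Z[z]$ with $Z^\#[z]$. The remaining letters
are listed in the edits. So we can build $R^\#$ and $T^\#$ as compressed strings
in $\Ot(\kappa)$ time. We return $\Occ_{k'}(R^\#,T^\#)$, computed by
Theorem~\ref{thm:classical}(a).

\emph{Synchronization.} Let $\X$ be an alignment of cost at most $k'$ of $R$ onto
a fragment of $T'$, or of $R^\#$ onto a fragment of $T^\#$. Before prolongation,
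$\X$, $\A_R$, and $\A_T$ have at most $K$ edits in total, whereas the pattern has
$64\kappa>K$ disjoint blocks of length $q$. So some block is intact under $\A_R$
and $\X$, and its image under $\X$ is intact under $\A_T$. The block thus reaches
two equal fragments of $Z$ (or $Z^\#$), whose positions are congruent modulo $q$.
Translate $\A_T$ along $Z$ so that they coincide; this does not change $T^\#$.
Counting edits from this block onwards in either direction, we get
\begin{equation}\label{eq:sync}
|z-z'|\le K\quad\text{whenever }(i,j)\in\X,\ (i,z)\in\A_R,\ (z',j)\in\A_T.
\end{equation}
For mismatches, we even have $z=z'$.

\emph{No false occurrences.} Suppose that $\X$ matches two fillers. By
\eqref{eq:sync} and Fact~\ref{fact:filler}, they come from congruent positions of
$Z$. So the original letters match too.

\emph{No lost occurrences.} Let $\X$ be optimal for the original strings. By
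\eqref{eq:sync}, the prolonged $\A_T$ covers $Z[-K\dd\ell+K)$. Let $Y$ be the
maximal fragment it aligns with $Z[-K\dd\ell+K)$; by \eqref{eq:sync} again, $Y$
contains the occurrence. Form the table whose rows are the prolonged $R$, the
reference row $Z[-K\dd\ell+K)$, and $Y$. It is $W$-marked. Every edited letter of
$Z$ is marked and hence lies in $\Lambda$. So the hidden columns are exactly those
whose middle entry is a letter outside $\Lambda$, and these are the columns we
overwrote. The alignment $\X$ omits $2K$ letters of the top row and at most
$2K+21\kappa$ letters of $Y$. It therefore extends to an alignment of the two rows
of cost at most $5K$. By Lemma~\ref{lem:mask}(b), it keeps its matches.
\end{claimproof}

For the general case, repeat the following $\Theta(m/\ell\cdot\log N)$ times. Pick
$y\in[0\dd n)$ at random and find $z$ with $Z[z\dd z+q)=T[y\dd y+q)$, if there is
one, by exact matching in $QQ$. By binary search, find the longest fragment of $T$
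that starts at $y$, has length at most $2\ell$, and is within distance $10\kappa$
of the equally long fragment of $Z$ that starts at $z$. Do the same for fragments
ending at $y$ and $z$. Apply Claim~\ref{clm:periodic} to the union $T'$ of the two
fragments.

Any occurrence of $R$ has an alignment of cost at most $5\kappa$ with
$Z[0\dd\ell)$. At least $\ell-\kappa-q-5\kappa q\ge\ell/2$ of its length-$q$
fragments are intact under this alignment. If $T[y\dd y+q)$ is one of them, then
$z$ is correct modulo $q$, and $T'$ contains the occurrence by
Fact~\ref{fact:diag}. So w.h.p.\ every occurrence is found. The cost is within
budget by~\eqref{eq:budget}.
\end{proof}

\begin{lemma}\label{lem:seed}
Given $x\in[0\dd m]$, within budget and w.h.p., we can either compute
$\Occ_k(P,T)$, or find a fragment $R=P[a\dd a')$ with $a\le x\le a'$ and
$|R|\ge b-1$ and a set $C\subseteq[-m\dd3m]$ of $O(k)$ diagonals such that
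\begin{enumerate}
\item[(a)] $d_c(R)\le2|R|/b$ for every $c\in C$; and
\item[(b)] every alignment of $R$ onto a fragment of $T$ of cost at most $|R|/b$
is $(2|R|/b)$-near some $c\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Grow a fragment from $x$ one letter at a time, first to the right and then to the
left, and let $R_\ell$ be its state at length $\ell$. Put
$\kappa_\ell=\lfloor\ell/b\rfloor$ and $h=\lfloor b/64\rfloor$.

We test a length $\ell\ge b$ as follows. Cut $32\kappa_\ell$ disjoint blocks of
length $2h$ from $R_\ell$, and sample $O(\log N)$ of them. In each sampled block,
find the least offset $q\in[1\dd h]$, if any, at which its first half occurs
again. The first $q$ letters of the block form a string $Q$, which is primitive
because $q$ is least. Let $Z$ be the shift of $Q^\infty$ that agrees with $R_\ell$
on these letters. The length $\ell$ \emph{passes} if
$\delta(R_\ell,Z[0\dd\ell))\le4\kappa_\ell$ for some sample. The test is within
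budget, and if $\ell$ passes, then Lemma~\ref{lem:periodic} applies to $R_\ell$
with $\kappa=\kappa_\ell$. Moreover:
\begin{quote}
$(*)$ If $R_\ell$ is within distance $2\kappa_\ell$ of a fragment of $Q_0^\infty$
with $|Q_0|\le h$, then $\ell$ passes w.h.p.
\end{quote}
Indeed, we may take $Q_0$ primitive. All but $2\kappa_\ell$ blocks are intact. An
intact block yields $q=|Q_0|$, and it passes the check by Fact~\ref{fact:diag}.

If $m$ passes, we compute $\Occ_k(P,T)$ by Lemma~\ref{lem:periodic}, using
$k\le\kappa_m$.

If $b$ fails, then $R=R_{b-1}$ has no period of at most $h$, by $(*)$. So any $h$
consecutive starting positions include at most one exact occurrence of $R$. We
find all exact occurrences by $O(n/h)=O(k)$ searches of cost $\Ot(\sqrt b)$ each,
and we let $C$ consist of their diagonals. As $|R|/b<1$, both (a) and (b) hold.

Otherwise, binary search finds a length $\ell$ that passes while $\ell+1$ fails;
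this needs no monotonicity. Put $R=R_\ell$ and $\kappa=\kappa_\ell$, and note that
$\ell/(128\kappa)\le b/64$. Then $R$ satisfies the hypothesis of
Theorem~\ref{thm:structure}, since otherwise $(*)$ would apply to $\ell+1$. So
$\Occ_\kappa(R,T)$ has $O(k)$ elements for mismatches, and it meets $O(k)$ blocks
of length $\kappa$ for edits. We compute it by Lemma~\ref{lem:periodic} and list
the $\Ot(m/\ell)$ returned sets in $\Ot(m/\ell\cdot k\kappa)=\Ot(k^2)$ time. We
keep all starting positions $u$ for mismatches and one per block for edits, and we
let $C$ consist of their diagonals $u-a$. Now (a) and (b) follow from
Fact~\ref{fact:diag}.
\end{proof}

\subsection{Step 2: From a Few Samples to All Candidates}

We first find the cycles described in the overview.

\begin{lemma}\label{lem:cycle}
There are an even $D=O(\log^3m)$ and a deterministic $\Ot(m^{1/3})$-time algorithm
that, given integers $c_1,\dots,c_D$ with pairwise differences at most $m/D$,
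finds disjoint non-empty index sets $I^+,I^-$ with $|I^+|=|I^-|$ and
$\sum_{t\in I^+}c_t=\sum_{t\in I^-}c_t$.
\end{lemma}

\begin{proof}
Let $M=2^g$ be the least power of two with $M^3>m$, and put $D=2(g+1)^3$. Any
$g+1$ integers have $2M$ subsets, two of which have congruent sums modulo $M$. By
sorting, we thus find a non-trivial combination with coefficients in $\{-1,0,1\}$
that is divisible by $M$.

Start with the $(g+1)^3$ differences $c_{2i}-c_{2i-1}$. Split them into batches of
$g+1$, and replace each batch by such a combination divided by $M$. After three
such rounds we have a non-trivial $\{-1,0,1\}$-combination of the differences that
is divisible by $M^3$. Its absolute value is at most $m$, so it is zero. Each
difference in it contributes one index to $I^+$ and one to $I^-$.
\end{proof}

For each candidate, we will build the following substitute for the input.

\begin{definition}
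A \emph{$\kappa$-proxy} for a fragment $P[a\dd a')$ and a diagonal $c$ is a pair
of compressed strings $P^\#,T^\#$ of size $\Ot(\kappa)$. They arise from
$P[a\dd a')$ and $T[c+a-\kappa\dd c+a'+\kappa)$, whose indices they keep, by
replacing some letters with fillers, subject to the following.
\begin{enumerate}
\item[(P1)] If $|j-i-c|\le\kappa$ and $P^\#[i]=T^\#[j]$, then $P[i]=T[j]$.
\item[(P2)] Every optimal alignment of $P[a\dd a')$ into $T$ that is $\kappa$-near
$c$ and has cost at most $\kappa$ keeps its matches.
\item[(P3)] The first $2\kappa$ and the last $2\kappa$ letters of $T^\#$ are not
fillers.
\end{enumerate}
\end{definition}

By (P1), (P2), and Theorem~\ref{thm:classical}(b), a proxy lets us test
$d_c(a,a')\le\kappa$ in $\Ot(\kappa^\alpha)$ time. Moreover, proxies for two
adjacent fragments and the same diagonal can be glued into a proxy for their
union. Their texts agree on the overlap by (P3), and an optimal alignment splits
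into two optimal alignments.

\begin{lemma}[Extension]\label{lem:extend}
Let $U,V$ be adjacent non-empty fragments of $P$, in either order, with $|U|=\ell$
and $|V|\le2\ell$. Let $1\le\kappa=O(\ell/b)$, and let $C\subseteq[-m\dd3m]$ be a
set of $O(k)$ diagonals with $d_c(U)\le\kappa$ for all $c\in C$. Within budget and
w.h.p., we can find all $c\in C$ with $d_c(V)\le\kappa$, and a $\kappa$-proxy for
$V$ and each of them.
\end{lemma}

\begin{proof}
After reversing and re-indexing the strings if needed, we have $U=P[0\dd\ell)$ and
$V=P[\ell\dd\ell')$. Put $K=2\kappa D$ and $W=5DK$. Define the \emph{lifetime} of
$c$ as
\[
L(c)=\max\{i\in[\ell\dd\ell']:d_c(\ell,i)\le\kappa\}.
\]
Split $C$ into $O(mD/\ell)$ groups of diameter at most $\ell/D$. We process each
group in rounds. Let $G$ be the set of its diagonals that are still unresolved at
the start of a round.

\emph{Quantum part of a round.} Draw $D-1$ independent uniform samples from $G$.
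For each sample $c$, find $L(c)$ by binary search. Then compute an alignment of
$P[0\dd L(c))$ onto $T[c\dd c+L(c))$ of cost at most $2\kappa$, and prolong it by
$2K$. The result is $2\kappa$-near $c$. In $S=P[-2K\dd\ell'+2K)$, mark the
position of every edit of these alignments. Put $W$ further marks at $\ell$, at
$\ell'$, and at the lifetime of each sample. Read a $5D$-closed set $\Lambda$
using Lemma~\ref{lem:learn}.

\emph{Classical part of a round.} For each $c\in G$, insert $c$ into the list of
samples at a uniformly random index $j$. This gives $c_1,\dots,c_D$ with $c_j=c$.
For $t\ne j$, let $\A_t$ be the prolonged alignment of the sample $c_t$. Apply
Lemma~\ref{lem:cycle}, and use the indices of $I^+$ and $I^-$ alternately to form
a walk from position $0$ of $P$. An index $t\in I^+$ leads from position $p$ of
$P$ to position $p+c_t$ of $T$. An index $t\in I^-$ leads from position $p$ of $T$
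to position $p-c_t$ of $P$. The walk is closed, and we call it the \emph{cycle}.
Its step $t$ joins some position $p_t$ of $P$ with position $p_t+c_t$ of $T$. By
the bound on the diameter, any two of the $p_t$ differ by at most $\ell$.

If $j$ is on the cycle, put $o_t=p_t-p_j$ and
\[
e=\min\Bigl(\ell',\ \min_{t\ne j}\,\bigl(L(c_t)+1-o_t\bigr)\Bigr),
\]
where $t$ ranges over the cycle. If $j$ is not on the cycle, or if $e\le\ell$, we
skip $c$ in this round.

\begin{claim}\label{clm:proxy}
If $c$ is not skipped, we can build a $\kappa$-proxy for $P[\ell\dd e)$ and $c$ in
$\Ot(\kappa)$ time without queries.
\end{claim}

\begin{claimproof}
Removing step $j$ from the cycle and translating by $-p_j$ leaves a walk from
position $0$ of $P$ to position $c$ of $T$. Carry $X=P[\ell-K\dd e+K)$ along this
walk. That is, at step $t$, replace the current fragment by one that $\A_t$ aligns
with it.

Without insertions and deletions, step $t$ would join the fragment of $P$ with
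ends
\[
\ell-K+o_t\ge-K\qquad\text{and}\qquad e+K+o_t\le L(c_t)+1+K
\]
to its translate by $c_t$ in $T$. Each of the at most $D-1$ steps adds at most
$2\kappa$ to the deviation from these ideal ends, for a total of at most
$K-2\kappa$. So every fragment lies in the range of the relevant $\A_t$. The last
fragment $Y$ contains $T[c+\ell-\kappa\dd c+e+\kappa)$ and is contained in
$T[c+\ell-2K\dd c+e+2K)$. The composed alignment is $K$-near $c$.

The fragments form a table, and we take those in $P$ as the reference rows. The
table is $W$-marked. Its total cost is at most $D(2\kappa+4K)\le W$, and all edits
are marked. The top row starts at distance $K$ from $\ell$. If $e=\ell'$, it ends
at distance $K$ from $\ell'$. Otherwise, $e=L(c_t)+1-o_t$ for some $t$, and the
reference row of step $t$ ends within distance $2K$ of $L(c_t)$.

Overwrite the $i$-th hidden column with $F[i]$, and crop the top and bottom rows
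to the ranges required of a proxy. Lemma~\ref{lem:mask}(a) gives (P3). An
alignment as in (P2) omits $2K$ letters of $X$ and at most $4K$ letters of $Y$, so
it extends at a total cost of at most $\kappa+6K\le W$. Hence
Lemma~\ref{lem:mask}(b) gives (P2). For (P1), consider equal fillers in the two
rows on a diagonal within $\kappa$ of $c$. At most $K+\kappa<W$ positions of $Y$
separate their columns. By the choice of $F$, they lie in the same column, which
was uniform.

It remains to construct the two rows. Merging the lists of edits gives the table
as at most $W$ non-uniform columns and at most $W+1$ runs of uniform columns. In a
non-uniform column, every maximal vertical run of equal letters borders on an
edit, so all its letters are known. The intervals of $\Lambda$ in the reference
rows cut the uniform runs into $\Ot(W)$ pieces. Each piece is hidden or lies in a
fragment that we have read. Thus each row is a concatenation of
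$\Ot(W)=\Ot(\kappa)$ known letters, fragments that we have read, and fragments
of~$F$.
\end{claimproof}

We use this proxy to test $d_c(\ell,e)\le\kappa$. If the test fails, then
$d_c(V)>\kappa$, and we reject $c$. If it succeeds and $e=\ell'$, we accept $c$
together with the proxy. In both cases $c$ is \emph{resolved}.

\begin{claim}\label{clm:progress}
In expectation, a round resolves at least a $1/D$ fraction of $G$.
\end{claim}

\begin{claimproof}
Choose $c\in G$ uniformly. Then $(c_1,\dots,c_D)$ is uniform in $G^D$ and
independent of $j$. This sequence determines the cycle, and hence the least index
$t$ on the cycle that minimizes $L(c_t)-p_t$. With probability $1/D$, this index
is $j$. In that case $L(c_t)-o_t\ge L(c)$ for all $t$ on the cycle, so
$e\ge\min(\ell',L(c)+1)>\ell$. Thus $e=\ell'$ or $e>L(c)$, and $c$ is resolved.
\end{claimproof}

Hence $O(D\log N)$ rounds resolve a group w.h.p. A round takes
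$\Ot(\sqrt{\kappa\ell})$ queries and
$\Ot(\sqrt{\kappa\ell}+|G|(\kappa^\alpha+m^{1/3}))$ time. By \eqref{eq:budget},
all groups together take $\Ot(\sqrt{km})$ queries and
$\Ot(\sqrt{km}+k^{\alpha+1}+km^{1/3})$ time. This is within budget, since
$\alpha+1\le\gamma$ and
$km^{1/3}=(\sqrt{km})^{2/3}(k^2)^{1/3}\le\sqrt{km}+k^2$.
\end{proof}

\subsection{Step 3: Assembling the Algorithm}

\begin{lemma}\label{lem:short}
We can compute $\Occ_k(P,T)$ within budget and w.h.p.
\end{lemma}

\begin{proof}
We describe a trial that w.h.p.\ reports only true occurrences and that reports
each fixed occurrence with probability at least $1/3$. The union of $O(\log N)$
independent trials is then correct w.h.p.

\emph{The trial.} Pick $x\in[0\dd m]$ uniformly and apply Lemma~\ref{lem:seed}. If
it returns $\Occ_k(P,T)$, we are done. Otherwise, start with $I=R$ and
$\kappa=\lceil14|R|/b\rceil$, and repeat the following until $I=P$.
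\begin{enumerate}
\item Let $V$ consist of the $|I|$ letters of $P$ that follow $I$, or of as many
as there are. If there are none, use the letters that precede $I$ instead.
\item Use Lemma~\ref{lem:extend} with $U=I$ to discard all $c\in C$ with
$d_c(V)>\kappa$.
\item Extend $I$ by $V$, and double $\kappa$.
\end{enumerate}
By subadditivity, $d_c(I)\le\kappa$ holds throughout for all $c\in C$. The length
of $I$ doubles in all but at most two iterations. So there are $O(\log m)$
iterations, and $14|I|/b\le\kappa=O(|I|/b)$.

At the end, $d_c(P)\le\kappa$ for all $c\in C$. Apply Lemma~\ref{lem:extend} twice
more, with the two halves of $P$ as $U$ and $V$ in both orders. By monotonicity,
every $c\in C$ is accepted both times, and gluing gives a $\kappa$-proxy
$P^\#,T^\#$ for $P$ and $c$. Crop $T^\#$ to indices in $[0\dd n)$. Using
Theorem~\ref{thm:classical}(b), report the elements of $\Occ_k(P^\#,T^\#)$ that
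are within distance $3m/b$ of $c$ (for mismatches, that equal $c$). This takes
$\Ot(k^{\alpha+1})$ time in total, so the trial is within budget.

\emph{Reported positions are occurrences.} An alignment of cost at most $k$ from
such a position is $\kappa$-near $c$, as $3m/b+k\le\kappa$. By (P1), its matches
are true matches.

\emph{Occurrences are reported.} Fix an optimal alignment $\X$ of $P$ onto a
fragment of $T$ with cost at most $k$. Call an interval
$[a\dd a']\subseteq[0\dd m]$ \emph{dense} if the number $w$ of edits of $\X$ at
these positions of $P$ exceeds $(a'-a)/b$. Such an interval has at most $bw$
elements. An inclusion-minimal family of dense intervals that covers all of them
covers no position more than twice. So their union has at most $2bk\le m/2$
elements. With probability at least $1/2$, no dense interval contains $x$.

In that case, for every fragment $I$ of $P$ that contains $R$, the part of $\X$
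that aligns $I$ has cost at most $|I|/b$. By Lemma~\ref{lem:seed}(b), the part
that aligns $R$ is $(2|R|/b)$-near some $c\in C$. Hence the part that aligns $I$
is $(3|I|/b)$-near $c$, and $d_c(I)\le7|I|/b$ by Fact~\ref{fact:diag}. In each
iteration, $I$ and $V$ together have length at most $2|I|$, so
$d_c(V)\le14|I|/b\le\kappa$. Thus $c$ is never discarded. Finally, $\X$ is
$(3m/b)$-near $c$, so its starting position is reported by (P2).
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{thm:ham} and~\ref{thm:edit}]
We drop the assumptions on $n$ and $k$. If $k\ge m$, every admissible position is
an occurrence. Otherwise, every occurrence has length at most $2m$. It therefore
lies in one of the $O(n/m)$ pieces $T[im\dd\min(n,(i+3)m))$.

For $k\le m/512$, Lemma~\ref{lem:short} solves one piece with $\Ot(\sqrt{km})$
queries in $\Ot(\sqrt{km}+k^\gamma)$ time. For larger $k$, we read the pattern and
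the piece with $O(m)=O(\sqrt{km})$ queries and apply
Theorem~\ref{thm:classical}(a), which meets the same bounds.

Solving every piece proves the first part of both theorems. For the second part,
we run Grover search~\cite{Gro96} over the pieces. The procedure for one piece has
a worst-case time bound and inverse-polynomial error, so it can serve as the
oracle. The search calls it $\Ot(\sqrt{n/m})$ times.
\end{proof}

\end{document}
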